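\documentclass{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Cl}{\mathrm{Cl}}
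\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Quadratic twists in cyclotomic towers]{Non-vanishing in cyclotomic towers for quadratic twists over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rohrlich, only finitely many twists of the L-function of an elliptic curve over $\Q$ by characters of the cyclotomic $\Z_p$-extension vanish at the center. The same is expected over every number field, where the problem is open.

Let $E$ be a modular elliptic curve over an arbitrary number field, ordinary above $2$. We show that there is a finite set of quadratic characters with the following property: every quadratic twist of $E$, after a further twist by one of them, satisfies Rohrlich's statement for $p=2$. In particular the statement holds for a positive proportion of the quadratic twists with any prescribed local behaviour, whatever their root number. For odd $p$ we obtain a logarithmic proportion at least a negative power of $\log\log X$. The proofs rest on congruences between the pairings of one cohomology class with the fundamental classes of groups of units.
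\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field of degree $d$, let $p$ be a prime, and write $\Gamma\simeq\Z_p$ for the Galois group of the cyclotomic $\Z_p$-extension $F^{\rm cyc}=\bigcup_nF_n$ of $F$. Let $E/F$ be a modular elliptic curve. By this we mean that $L(E,s)=L(s-1/2,\pi)$, Euler factor by Euler factor, for a cuspidal automorphic representation $\pi$ of $\PGL_2/F$ of weight two. One expects the following property to hold:
\begin{equation}\tag{$\mathrm R_p$}
L(E,\psi,1)\neq0\quad\text{for all but finitely many finite order characters $\psi$ of $\Gamma$.}
\end{equation}
It says that the analytic rank of $E$ over $F_n$ is bounded, so it is the analytic counterpart of Mazur's conjecture on the rank of $E(F^{\rm cyc})$ (see \cite{Maz}). We call $E$ \emph{ordinary at $p$} if it has good ordinary or multiplicative reduction at every prime above $p$. In that case $(\mathrm R_p)$ amounts to saying that the cyclotomic $p$-adic L-function of $E$ is not identically zero.

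For $F=\Q$, property $(\mathrm R_p)$ is a theorem of Rohrlich \cite{Ro84}. His proof averages over the Galois conjugates of $\psi$. Over $F$, a character of order $p^n$ still has about $p^n$ conjugates, but the conductor of the twisted L-function grows like $p^{2dn}$, and the average is out of reach. Over a general field Rohrlich \cite{Ro89} obtains non-vanishing twists by allowing the characters to ramify at many auxiliary primes. For forms of higher weight one can show that the $p$-adic L-function is non-zero by evaluating it at a non-central critical point, as in \cite{DJR}. An elliptic curve has no such point.

It is therefore natural to ask how often $(\mathrm R_p)$ holds among the quadratic twists $E^\chi$ of $E$. The results of Friedberg and Hoffstein \cite{FH} provide infinitely many such twists (see proposition \ref{seed}), but not a positive proportion. Over $\Q$, the even case of Goldfeld's conjecture has recently been established \cite{OAI,BT}, building on work of Smith \cite{Smith}. These proofs use Euler systems which are not available over a general $F$. Moreover, a result on the values $L(E^\chi,1)$ cannot say anything about twists of root number $-1$, and there are curves all of whose quadratic twists have this sign \cite{DD}.

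Write $\cX$ for the group of Hecke characters $\chi$ of $F$ with $\chi^2=1$, and $\Nm(\chi)$ for the norm of the conductor of $\chi$. For a finite set of places $\Sigma$, let $\cX_\Sigma\subseteq\cX$ be the finite index subgroup of the characters with $\chi_v=1$ for all $v\in\Sigma$. A coset of $\cX_\Sigma$ will be called a \emph{local class}. It contains $\asymp X$ characters with $\Nm(\chi)\le X$. Our main result (theorem \ref{main2}) reads as follows in the case of elliptic curves.

\begin{theorem}\label{intro2}
Let $F$ be any number field, let $E/F$ be a modular elliptic curve which is ordinary at $2$, and let $\Sigma$ be a finite set of places. There is a finite set $\cW\subset\cX_\Sigma$ such that, for every $\chi\in\cX$, at least one of the curves $E^{\chi w}$, $w\in\cW$, satisfies $(\mathrm R_2)$. In particular, for every local class $\cC$ and all large $X$,
\[
\#\{\chi\in\cC:\ \Nm(\chi)\le X,\ E^\chi\text{ satisfies }(\mathrm R_2)\}\gg X.
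\]
\end{theorem}

Since the first assertion concerns every $\chi$, it also applies to arbitrarily thin families. Given any sequence $(\chi_j)$ in $\cX$, there is $w\in\cW$ such that $E^{\chi_jw}$ satisfies $(\mathrm R_2)$ for a set of indices $j$ of positive upper density. At odd primes we miss a positive logarithmic proportion by a power of $\log\log X$ (theorem \ref{mainodd}).

\begin{theorem}\label{introodd}
Let $E/F$ be a modular elliptic curve which is ordinary at the odd prime $p$. For every local class $\cC$, every $\varepsilon>0$ and all large $X$,
\[
\sum_{\substack{\chi\in\cC,\ \Nm(\chi)\le X\\ E^\chi\text{ satisfies }(\mathrm R_p)}}\frac1{\Nm(\chi)}\gg\frac{\log X}{(\log\log X)^{d+\varepsilon}}.
\]
\end{theorem}

No hypothesis is made on the signature of $F$, on $E[2]$, on root numbers or on $\mu$-invariants. On the other hand, these theorems fall short of the full conjecture. We do not prove $(\mathrm R_p)$ for a curve given in advance, nor for a set of twists of density one.

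Let us describe the proof and its antecedents. The twisted central values of $\pi$ are obtained by pairing a class in the cohomology of degree $r=\#\{\sigma\mid\infty\}$ with fundamental classes of groups of units. For the split torus this is the method of \cite{Hida,Spi,Dep,BG}, and for non-split tori it is carried out in \cite{Mol}. All the cycles that we need lie on a single arithmetic quotient. This gives Mazur--Tate elements \cite{MT} whose denominators are independent of the conductor, and hence congruences modulo high powers of $2$ between quadratic twists. Sums over families of quadratic twists were used in this way by Zhao \cite{Zhao}.

The closest earlier work is that of Kriz and Nordentoft \cite{KN} over $\Q$. They divide the Mazur--Tate elements by the Euler factors in their norm relations, and they prove a structure theorem for the zeros of the resulting \emph{horizontal} measures. Lemma \ref{key} below is a version of their argument. The division forces them to use only primes whose Euler factor is a unit, so the quadratic twists that they reach have density zero. Our contribution is to remove this restriction by means of the cyclotomic variable. For $p=2$ we take coefficients in the localization of the Iwasawa algebra at the prime above $2$. There \emph{every} Euler factor is a unit, for the reason familiar from \cite{GV}: no finite prime splits completely in $F^{\rm cyc}$. When the $\mu$-invariant vanishes this is the mechanism behind the analytic Kida formula \cite{Mat}, but here we only need $\mu$ to be finite. For odd $p$ we twist by a character of $\Gamma$ of order about $\log\log X$. This makes nearly all Euler factors $2$-adic units, at a controlled cost in the valuation of the initial L-value.

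The Mazur--Tate elements are constructed in \S\ref{secfund} and the theorems are proved in \S\ref{secmain}. The local computations are collected in \S\ref{seclocal}.

\subsection{Notation}

We fix embeddings $\bar\Q\subset\C$ and $\bar\Q\subset\bar\Q_p$. Let $\A$ and $\A_f$ be the adeles and the finite adeles of $F$, and put $F_\infty=F\otimes\R$. For a finite place $v$, we write $\cO_v$ for the ring of integers of $F_v$, $\varpi_v$ for a fixed uniformizer and $q_v$ for the size of the residue field. We put $\hat\cO=\prod_v\cO_v$. Finite order characters of $\Gamma$ are viewed as Hecke characters. They are trivial on $F_\infty^\times$ and unramified outside $p$. The conductor of a Hecke character $\chi$ is denoted by $\ff(\chi)$.

Let $G=\PGL_2/F$, let $K_\infty$ be the standard maximal compact subgroup of $G(F_\infty)$, and write
\[
a(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\qquad n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix}.
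\]
Throughout, $\pi=\pi_\infty\otimes\pi_f$ is a cuspidal automorphic representation of $G(\A)$ \emph{of weight two}, that is, cohomological for the trivial coefficient system. Its L-functions are taken without archimedean factors. At an unramified prime $\fq$ we write
\[
L(s-1/2,\pi_\fq)^{-1}=1-a_\fq\Nm\fq^{-s}+\Nm\fq^{1-2s}.
\]
The $a_\fq$ are algebraic integers and generate a number field $\Q(\pi)$. We say that $\pi$ satisfies $(\mathrm R_p)$ if $L(1/2,\pi\otimes\psi)\ne0$ for all but finitely many finite order characters $\psi$ of $\Gamma$.

\subsection{Haar measures and Kirillov models}

Let $v$ be a finite place. We normalize $dy$ and $d^\times y$ so that $\cO_v$ and $\cO_v^\times$, respectively, have volume one. We fix an additive character $e_v$ of $F_v$ of conductor $\cO_v$ and realize $\pi_v$ in its Kirillov model, so that
\[
\bigl(n(b)a(t)f\bigr)(y)=e_v(by)f(ty).
\]
Since $\pi_v$ is unitary and generic, the integral
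\[
Z_v(f,\chi_v)=\int_{F_v^\times}f(y)\chi_v(y)\,d^\times y
\]
converges absolutely for unitary $\chi_v$, and $L(1/2,\pi_v\otimes\chi_v)$ is finite and non-zero. Let $f_v^0$ be the new vector with $f^0_v(1)=1$. It is supported on $\cO_v$ and invariant under $\cO_v^\times$, and $Z_v(f_v^0,\chi_v)=L(1/2,\pi_v\otimes\chi_v)$ for unramified $\chi_v$. For a pure tensor $f=\bigotimes_vf_v\in\pi_f$ and a finite order Hecke character $\chi$ we set
\[
Z(f,\chi)=L(1/2,\pi\otimes\chi)\prod_{v\nmid\infty}\frac{Z_v(f_v,\chi_v)}{L(1/2,\pi_v\otimes\chi_v)}.
\]

\begin{definition}
We say that $\pi$ is \emph{ordinary at $p$} if for each $\fp\mid p$ there is a smooth character $\alpha_\fp:F_\fp^\times\to\bar\Q^\times$, whose values are $p$-adic units, such that the Kirillov model of $\pi_\fp$ contains
\[
f^\alpha_\fp(y)=\alpha_\fp(y)\,|y|\,1_{\cO_\fp}(y).
\]
\end{definition}

This holds if $\pi$ is attached to an elliptic curve which is ordinary at $p$. One takes $\alpha_\fp$ unramified, with $\alpha_\fp(\varpi_\fp)$ the unit reciprocal root of the Euler factor. If $\pi$ is ordinary at $p$ and $\chi\in\cX$, then $\pi\otimes\chi$ is again a weight two representation of $G(\A)$ with the same field $\Q(\pi)$. It is ordinary at $p$, with characters $\alpha_\fp\chi_\fp$.

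\subsection{Quadratic characters}

We call a finite set of places $S$ \emph{large} if it contains the places dividing $2p\infty$ and those where $\pi$ ramifies, and the ring $\cO_S$ of $S$-integers is principal. Let $B_S$ be the Galois group of the finite extension $F(\sqrt{\cO_S^\times})/F$.

\begin{lemma}\label{count}
If $S$ is large, then $\chi\mapsto\ff(\chi)$ is a bijection from $\cX_S$ onto the set of squarefree ideals prime to $S$ whose Artin symbol in $B_S$ is trivial. Every local class contains $\asymp X$ characters with $\Nm(\chi)\le X$.
\end{lemma}

\begin{proof}
We have $\A^\times=F^\times\cdot\prod_{v\in S}F_v^\times\prod_{v\notin S}\cO_v^\times$. Hence $\cX_S$ is the group of characters of order at most two of $\prod_{v\notin S}\cO_v^\times$ which are trivial on $\cO_S^\times$. The only character of order two of $\cO_v^\times$, $v\notin S$, is the quadratic residue symbol, and the first claim follows. Thus
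\[
\sum_{\chi\in\cX_S}\Nm(\chi)^{-s}=\frac1{\#B_S}\sum_{\beta\in\hat B_S}\frac{L^S(s,\beta)}{\zeta_F^S(2s)}.
\]
The only pole in $\mathrm{Re}(s)\ge1$ is a simple one at $s=1$, which gives the count for $\cX_S$. If $S\supseteq\Sigma$, a coset of $\cX_\Sigma$ is a finite union of cosets of $\cX_S$. Finally, multiplication by a fixed character changes $\Nm(\chi)$ by a bounded factor.
\end{proof}

\section{Fundamental classes and Mazur--Tate elements}\label{secfund}

\subsection{Fundamental classes}

For an open compact subgroup $U\subset G(\A_f)$, let
\[
Y_U=G(F)\backslash G(\A)/K_\infty U.
\]
This is the quotient by a finite group of the interior of a compact manifold with boundary. In particular its Borel--Moore homology $H_r^{\rm BM}(Y_U,\Z)$ is finitely generated.

Let $F_\infty^1$ be the maximal compact subgroup of $F_\infty^\times$, and fix an orientation of $A=F_\infty^\times/F^1_\infty\simeq\R_{>0}^r$. For an open subgroup $H\subseteq\hat\cO^\times$, we write
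\[
\Cl(H)=\A^\times/F^\times F_\infty^\times H,\qquad \cO^\times_H=F^\times\cap H,
\]
and we let $h_H$ be the order of the torsion subgroup of $\cO_H^\times$. By Dirichlet's theorem, the quotient $M_H$ of $A$ by the image of $\cO_H^\times$ is an oriented manifold diffeomorphic to $\R\times(S^1)^{r-1}$.

Suppose that $g\in G(\A_f)$ satisfies $g^{-1}a(H)g\subseteq U$. For $x\in\A_f^\times$ the map
\[
M_H\longrightarrow Y_U,\qquad y\longmapsto\bigl(a(y),\,a(x)g\bigr),
\]
is then well defined. It is proper, because the two ends of $M_H$ go to cusps. The image of the fundamental class of $M_H$ is an element
\[
\xi(x,g,H)\in H_r^{\rm BM}(Y_U,\Z).
\]
What matters for us is that the group on the right does not depend on $x$, $g$ or $H$.

\subsection{Pairings with cuspidal classes}

The space $H^r(\mathfrak g_\infty,K_\infty;\pi_\infty)$ is a line (see \S\ref{arch}). A generator attaches to each $f\in\pi_f^U$ a closed, rapidly decreasing $r$-form $\omega_f$ on $Y_U$. Rapidly decreasing forms compute the cohomology with compact supports \cite[\S5]{Bor}. So we obtain a class $[\omega_f]\in H^r_c(Y_U,\C)$, and by Stokes' theorem its pairing with $\xi(x,g,H)$ is the integral of $\omega_f$ over $M_H$.

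By the Eichler--Shimura--Harder isomorphism and strong multiplicity one (see \cite{Har,Hida}), the map $f\mapsto[\omega_f]$ is $G(\A_f)$-equivariant in the limit over $U$. It identifies $\pi_f^U$ with the subspace of $H^r_c(Y_U,\C)$ on which almost all Hecke operators $T_\fq$ act by $a_\fq$. In this way $\pi_f$ acquires a model over $\Q(\pi)$. Given a number field $k\supseteq\Q(\pi)$, we say that $f$ is \emph{$k$-rational up to a scalar} if the line $\C f$ is defined over $k$. For instance, $f^0=\bigotimes_vf_v^0$ is $\Q(\pi)$-rational up to a scalar.

The next computation is the split case of the comparison between pairings with fundamental classes and toric periods in \cite[\S2.2]{Mol}. See also \cite{BG,Dep}.

\begin{proposition}\label{integrality}
Let $f\in\pi_f$ be a non-zero pure tensor which is $k$-rational up to a scalar. There is $\Omega\in\C^\times$ with the following property. For every $g\in G(\A_f)$ and every open subgroup $H\subseteq\hat\cO^\times$ such that $a(H)$ fixes $gf$, there is $\theta(gf,H)\in\cO_k[\Cl(H)]$ with
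\[
\chi\bigl(\theta(gf,H)\bigr)=[\hat\cO^\times:H]\cdot\frac{Z(gf,\chi)}{\Omega}
\]
for all characters $\chi$ of $\Cl(H)$.
\end{proposition}

\begin{proof}
Let $U$ be the stabilizer of $f$. It is open. It is compact, because the matrix coefficients of each $\pi_v$ vanish at infinity and $G(\cO_v)$ is a maximal compact subgroup. The hypothesis on $H$ says that $g^{-1}a(H)g\subseteq U$.

Let $\varphi$ be the cusp form corresponding to $\varphi_\infty\otimes f$, where $\varphi_\infty$ is the vector of lemma \ref{archlemma}. The pullback of $\omega_f$ to $M_H$ is $\varphi(a(y),a(x)g)\,d^\times y$. The function $t\mapsto\varphi(a(t)g)$ on $\A^\times/F^\times$ is invariant under $F_\infty^1H$, and the fibres of $\A^\times/F^\times\to\Cl(H)$ are copies of $(F_\infty^\times\times H)/\cO_H^\times$. Therefore
\begin{equation}\label{period}
\int_{\A^\times/F^\times}\varphi(a(t)g)\chi(t)\,d^\times t=\frac{c_1}{h_H\,[\hat\cO^\times:H]}\sum_{x\in\Cl(H)}\chi(x)\,\bigl\langle[\omega_f],\xi(x,g,H)\bigr\rangle,
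\end{equation}
where $x$ runs over representatives in $\A_f^\times$ and $c_1\neq0$ depends only on the archimedean measures.

On the other hand, unfolding the Whittaker expansion \cite[\S11]{JL} shows that the left side of \eqref{period} equals $c_2\,\chi(\delta)^{-1}Z(gf,\chi)$. Here $\delta\in\A_f^\times$ is the idele comparing the $e_v$ with the components of the global additive character. The constant $c_2$ is a non-zero multiple of the archimedean zeta integral of $\varphi_\infty$ against the trivial character. It does not depend on $g$, $H$ or $\chi$, and it is non-zero by lemma \ref{archlemma}.

Choose $\Omega_0\in\C^\times$ with $\Omega_0^{-1}[\omega_f]\in H^r_c(Y_U,k)$. The group $H_r^{\rm BM}(Y_U,\Z)$ is finitely generated, and $h_H$ divides the number of roots of unity in $F$. Hence, after dividing $\Omega_0$ by a positive integer, all the numbers
\[
m(x,g,H)=h_H^{-1}\,\Omega_0^{-1}\bigl\langle[\omega_f],\xi(x,g,H)\bigr\rangle
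\]
lie in $\cO_k$. We take $\theta(gf,H)=\sum_xm(x,g,H)[\delta x]$ and $\Omega=c_1\Omega_0/c_2$.
\end{proof}

\subsection{$p$-adic L-functions with tame level}\label{padic}

Assume that $\pi$ is ordinary at $p$ and that $S$ is large. Put
\[
f=\bigotimes_{\fp\mid p}f_\fp^\alpha\otimes\bigotimes_{v\nmid p}f^0_v .
\]
By lemma \ref{ordlemma}(i), the line $\C f$ is cut out by eigenvalue conditions with algebraic eigenvalues. So $f$ is $k$-rational up to a scalar for some number field $k$, which we may assume to contain the values of the $\alpha_\fp$. Let $\cO$ be the ring of integers of the closure of $k$ in $\bar\Q_p$, and let $\Lambda=\cO[[\Gamma]]$.

For a squarefree ideal $Q$ prime to $S$ and $m\ge1$, let $H_{Q,m}\subset\hat\cO^\times$ be the group of elements congruent to $1$ modulo $Q\prod_{\fp\mid p}\fp^m$. Put $\cG_Q=\varprojlim_m\Cl(H_{Q,m})$. The group $\Gamma$ is a quotient of $\cG_Q$. For $\fq\mid Q$ we define
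\begin{equation}\label{defP}
P_\fq=a_\fq[\varpi_\fq]-1-[\varpi_\fq]^2,
\end{equation}
where $[\varpi_\fq]$ is the class of the idele $\varpi_\fq$. We write $L^{(p)}$ for an L-function with the factors above $p$ removed.

\begin{proposition}\label{measure}
There are $\Omega\in\C^\times$, independent of $Q$, and $\Theta_Q\in\cO[[\cG_Q]]$ such that
\[
\chi(\Theta_Q)=\prod_{\fp\mid p}\epsilon_\fp(\chi_\fp)\prod_{\substack{\fq\mid Q\\ \fq\mid\ff(\chi)}}\tau(\chi_\fq)\prod_{\substack{\fq\mid Q\\ \fq\nmid\ff(\chi)}}\chi(P_\fq)\cdot\frac{L^{(p)}(1/2,\pi\otimes\chi)}{\Omega}
\]
for every finite order character $\chi$ of $\cG_Q$. Here $\tau$ is the Gauss sum of lemma \ref{newlemma} and $\epsilon_\fp$ is the factor of lemma \ref{ordlemma}.
\end{proposition}

\begin{proof}
Let $m\geq 1$ be at least the conductor exponent of every $\alpha_\fp$, and put
\[
g_m=\prod_{\fq\mid Q}n(\varpi_\fq^{-1})\prod_{\fp\mid p}n(1)a(\varpi_\fp^m),
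\]
each factor being placed at the indicated prime. By lemmas \ref{newlemma} and \ref{ordlemma}, the group $a(H_{Q,m})$ fixes $g_mf$, and
\[
\prod_{\fp\mid p}\alpha_\fp(\varpi_\fp)^{-m}\cdot\theta(g_mf,H_{Q,m})\in\cO[\Cl(H_{Q,m})]
\]
takes the stated value at every character of $\Cl(H_{Q,m})$. That value does not depend on $m$. So these elements form a compatible system, and $\Theta_Q$ is its limit.
\end{proof}

Let $\chi\in\cX_S$ with $\ff(\chi)\mid Q$. We write $\chi_*:\cO[[\cG_Q]]\to\Lambda$ for the homomorphism sending $g\in\cG_Q$ to $\chi(g)$ times the image of $g$ in $\Gamma$, and we define
\[
\cL(\chi)=\chi_*(\Theta_{\ff(\chi)})\in\Lambda .
\]
This is the cyclotomic $p$-adic L-function of $\pi\otimes\chi$. For every $Q$ divisible by $\ff(\chi)$ we have
\begin{equation}\label{normrel}
\chi_*(\Theta_Q)=\cL(\chi)\prod_{\fq\mid Q,\ \fq\nmid\ff(\chi)}\chi_*(P_\fq),
\end{equation}
since by proposition \ref{measure} both sides agree at all finite order characters of $\Gamma$.

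\begin{corollary}\label{criterion}
Let $\chi\in\cX_S$. If $\cL(\chi)\ne0$, then $\pi\otimes\chi$ satisfies $(\mathrm R_p)$. Moreover, $\cL(\chi)\neq0$ as soon as $L(1/2,\pi\otimes\chi\psi)\ne0$ for one finite order character $\psi$ of $\Gamma$ such that $\alpha_\fp\psi_\fp$ is ramified for all $\fp\mid p$.
\end{corollary}

\begin{proof}
By Weierstrass preparation, a non-zero element of $\Lambda$ is killed by only finitely many characters. Both claims now follow from proposition \ref{measure} and lemma \ref{ordlemma}(ii).
\end{proof}

The inertia group of each $\fp\mid p$ is open in $\Gamma$. Hence the ramification condition in the corollary holds whenever the order of $\psi$ is large enough.

\section{Congruences between quadratic twists and non-vanishing}\label{secmain}

\subsection{Classical non-vanishing results}

We need one non-vanishing twist to start from. It is supplied by the following result of Friedberg and Hoffstein.

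\begin{theorem}[{\cite[Theorem A]{FH}}]\label{FHthm}
Let $\Pi$ be a unitary cuspidal automorphic representation of $\GL_2(\A)$ which is not self-contragredient. Every local class contains infinitely many $\chi$ such that $L(1/2,\Pi\otimes\chi)\ne0$.
\end{theorem}

\begin{proposition}\label{seed}
If $\pi$ is ordinary at $p$, every local class contains a character $\chi_1$ such that $\pi\otimes\chi_1$ satisfies $(\mathrm R_p)$.
\end{proposition}

\begin{proof}
Choose a finite order character $\psi$ of $\Gamma$ such that $\psi^4\ne1$ and $(\alpha_\fp\psi_\fp)^2$ is ramified for all $\fp\mid p$. The central character $\psi^2$ of $\pi\otimes\psi$ differs from its inverse, so $\pi\otimes\psi$ is not self-contragredient. Theorem \ref{FHthm} gives $\chi_1$ in the class with $L(1/2,\pi\otimes\chi_1\psi)\ne0$. The characters $\alpha_\fp\chi_{1,\fp}\psi_\fp$ are ramified. We conclude by corollary \ref{criterion}, applied to the representation $\pi\otimes\chi_1$ and the trivial twist.
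\end{proof}

\subsection{Propagation of non-vanishing}

The following lemma is a form of the structure theorem for horizontal measures of \cite{KN}. We need it for valuation rings with infinite residue field, so we give the proof. For a finite subgroup $W\subset\cX_S$, we write $Q_W$ for the product of the primes at which some element of $W$ ramifies, and $\Delta_W=\Hom(W,\pm1)$. We identify $W$ with the character group of $\Delta_W$.

\begin{lemma}\label{key}
Let $R$ be a discrete valuation ring of characteristic $0$ and residue characteristic $2$, with valuation $\nu$ normalized by $\nu(2)=1$. Let $\cY\subseteq\cX_S$ be a subgroup and let $\ell:\cY\to R$ be a function with $\ell(1)\ne0$. Assume that for every finite subgroup $W\subseteq\cY$ there are $\theta\in R[\Delta_W]$, and elements $u_\fq\in R[\Delta_W]$ for $\fq\mid Q_W$ with augmentation in $R^\times$, such that
\[
\chi(\theta)=\ell(\chi)\prod_{\fq\mid Q_W,\ \fq\nmid\ff(\chi)}\chi(u_\fq)\qquad\text{for all }\chi\in W.
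\]
Then $\cY$ has a subgroup $W_0$ of order at most $2^{\nu(\ell(1))}$, each of whose cosets in $\cY$ contains a character $\chi$ with $\nu(\ell(\chi))\le\nu(\ell(1))$.
\end{lemma}

\begin{proof}
Put $\mu=\nu(\ell(1))$. Call a finite subgroup $W\subseteq\cY$ \emph{deficient} if $\nu(\ell(\chi))>\mu$ for all $\chi\in W$ with $\chi\ne1$, where $\nu(0)=\infty$. The trivial subgroup is deficient.

Let $W$ be deficient. Since $\Delta_W$ is a $2$-group, the ring $R[\Delta_W]$ is local, and so the $u_\fq$ are units in it. Put $\theta'=\theta\prod_{\fq\mid Q_W}u_\fq^{-1}\in R[\Delta_W]$. For $\chi\in W$ we have
\[
\chi(\theta')=\ell(\chi)\prod_{\fq\mid\ff(\chi)}\chi(u_\fq)^{-1}\in\ell(\chi)R^\times .
\]
Hence $\sum_{\chi\in W}\chi(\theta')$ has valuation exactly $\mu$. By orthogonality, this sum is $\#W$ times a coefficient of $\theta'$. Thus $\#W\le2^\mu$.

We can therefore choose a maximal deficient subgroup $W_0$. The coset $W_0$ itself contains $\chi=1$. If $\chi'\in\cY\setminus W_0$, the subgroup $W_0\cup\chi'W_0$ is not deficient. So it contains some $\chi\ne1$ with $\nu(\ell(\chi))\le\mu$, and this $\chi$ must lie in $\chi'W_0$.
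\end{proof}

\subsection{The cyclotomic $\Z_2$-extension}

In this subsection $p=2$. Let $\lambda$ be a uniformizer of $\cO$, and let $R$ be the localization of $\Lambda$ at the prime ideal $\lambda\Lambda$. It is a discrete valuation ring. Its residue field is the fraction field of $(\cO/\lambda)[[\Gamma]]$, and its valuation, normalized as in lemma \ref{key}, is the $\mu$-invariant.

\begin{proposition}\label{syndetic}
Assume that $\pi$ is ordinary at $2$ and satisfies $(\mathrm R_2)$. Let $S$ be large and let $\cY\subseteq\cX_S$ be any subgroup. There is a finite subgroup $W_0\subseteq\cY$ such that every coset of $W_0$ in $\cY$ contains a character $\chi$ for which $\pi\otimes\chi$ satisfies $(\mathrm R_2)$.
\end{proposition}

\begin{proof}
We apply lemma \ref{key} to $\ell=\cL$. By corollary \ref{criterion} we have $\cL(1)\ne0$.

Let $W\subseteq\cY$ be finite and let $Q=Q_W$. The characters in $W$ factor through $\cG_Q$, so we have a homomorphism $\cG_Q\to\Gamma\times\Delta_W$. Let $\theta$ and $u_\fq$ be the images of $\Theta_Q$ and $P_\fq$ in $\Lambda[\Delta_W]\subset R[\Delta_W]$. The identity required in the lemma is \eqref{normrel}.

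The augmentation of $u_\fq$ is
\[
a_\fq\gamma_\fq-1-\gamma_\fq^2\in\Lambda,
\]
where $\gamma_\fq\in\Gamma$ is the Frobenius element at $\fq$. Since $\Nm\fq$ is not a root of unity in $\Z_2^\times$, we have $\gamma_\fq\ne1$. As $\Gamma$ is torsion free, the elements $1,\gamma_\fq,\gamma_\fq^2$ are distinct, and hence linearly independent in $(\cO/\lambda)[[\Gamma]]$. So the augmentation is non-zero modulo $\lambda$, whatever the value of $a_\fq$. It is therefore a unit of $R$.

Lemma \ref{key} now provides $W_0$. Each of its cosets contains some $\chi$ with $\cL(\chi)\neq0$, and we conclude by corollary \ref{criterion}.
\end{proof}

\begin{theorem}\label{main2}
Let $\pi$ be a cuspidal automorphic representation of $\PGL_2(\A)$ of weight two which is ordinary at $2$, and let $\Sigma$ be a finite set of places. There is a finite set $\cW\subset\cX_\Sigma$ such that, for every $\chi\in\cX$, there is $w\in\cW$ for which $\pi\otimes\chi w$ satisfies $(\mathrm R_2)$. For every coset $\cC$ of $\cX_\Sigma$ and all large $X$,
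\[
\#\{\chi\in\cC:\ \Nm(\chi)\le X,\ \pi\otimes\chi\text{ satisfies }(\mathrm R_2)\}\gg X.
\]
\end{theorem}

\begin{proof}
Since $\cX_\Sigma$ has finitely many cosets, it is enough to construct a set $\cW$ which works for the characters $\chi$ in one coset $\cC$. By proposition \ref{seed}, there is $\chi_1\in\cC$ such that $\pi_1=\pi\otimes\chi_1$ satisfies $(\mathrm R_2)$. Choose $S\supseteq\Sigma$ large for $\pi_1$. Let $W_0$ be the group given by proposition \ref{syndetic} for $\pi_1$ and $\cY=\cX_S$, and let $\mathcal T$ be a set of representatives for $\cX_\Sigma/\cX_S$. We put $\cW=\mathcal T\cdot W_0$.

If $\chi\in\cC$, then $\chi\chi_1\in\cX_\Sigma$, so $\chi\chi_1t\in\cX_S$ for some $t\in\mathcal T$. Hence there is $w_0\in W_0$ such that
\[
\pi_1\otimes\chi\chi_1tw_0=\pi\otimes\chi tw_0
\]
satisfies $(\mathrm R_2)$. This proves the first assertion.

The resulting map $\chi\mapsto\chi w$ from $\cC$ to itself is at most $\#\cW$-to-one, and it multiplies $\Nm(\chi)$ by at most $\max_{w\in\cW}\Nm(w)$. The second assertion follows from lemma \ref{count}.
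\end{proof}

The freedom in the choice of $\cY$ allows us to twist by characters coming from $\Q$. The L-functions involved then have degree $2d$ over $\Q$.

\begin{corollary}
Assume that $\pi$ is ordinary at $2$ and satisfies $(\mathrm R_2)$. Then $\pi\otimes(\chi_D\circ\Nm_{F/\Q})$ satisfies $(\mathrm R_2)$ for a set of fundamental discriminants $D\in\Z$ of positive lower density.
\end{corollary}

\begin{proof}
Let $S$ be large, and let $\mathcal D$ be the group of the characters $\chi_D$ which are trivial at all the places of $\Q$ below $S$. It has $\gg X$ elements with $|D|\le X$. Apply proposition \ref{syndetic} to the image $\cY$ of $\mathcal D$ in $\cX_S$, lift $W_0$ to a finite subset of $\mathcal D$, and count as in the previous proof.
\end{proof}

\subsection{The cyclotomic $\Z_p$-extension for odd $p$}

Congruences between quadratic twists are $2$-adic, so for odd $p$ the ring $\Lambda$ cannot serve as a ring of coefficients. We work instead with one character of $\Gamma$, whose order grows with $X$.

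\begin{theorem}\label{mainodd}
Let $\pi$ be a cuspidal automorphic representation of $\PGL_2(\A)$ of weight two with $\Q(\pi)=\Q$, ordinary at the odd prime $p$. For every local class $\cC$, every $\varepsilon>0$ and all large $X$,
\[
\sum_{\substack{\chi\in\cC,\ \Nm(\chi)\le X\\ \pi\otimes\chi\text{ satisfies }(\mathrm R_p)}}\frac1{\Nm(\chi)}\gg\frac{\log X}{(\log\log X)^{d+\varepsilon}}.
\]
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<1$. Replacing $\pi$ by a fixed twist given by proposition \ref{seed}, we may also assume that $\pi$ satisfies $(\mathrm R_p)$ and that $\cC=\cX_S$, with $S$ large. Define $m$ by
\[
p^{m-1}<\log\log X\le p^m,
\]
and let $\psi$ be a character of $\Gamma$ of order $p^m$. For $X$ large we have $L(1/2,\pi\otimes\psi)\ne0$, and both $\psi_\fp$ and $\alpha_\fp\psi_\fp$ are ramified for all $\fp\mid p$. The conductor $\fc=\prod_{\fp\mid p}\fp^{c_\fp}$ of $\psi$ satisfies $\Nm\fc\ll p^{md}$. All implied constants below are independent of $X$.

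\smallskip
\emph{Step 1: the Mazur--Tate elements.} We apply proposition \ref{integrality} to $f^0$, with $k=\Q$. For $Q$ squarefree and prime to $S$, let $H_Q\subset\hat\cO^\times$ be the group of elements congruent to $1$ modulo $Q\fc$, and put
\[
\theta_Q=\theta(g_Qf^0,H_Q)\in\Z[\Cl(H_Q)],\qquad g_Q=\prod_{\fq\mid Q}n(\varpi_\fq^{-1})\prod_{\fp\mid p}n(\varpi_\fp^{-c_\fp}).
\]
For $\chi\in\cX_S$ let $\ell(\chi)=(\chi\psi)(\theta_{\ff(\chi)})\in\Z[\mu_{p^m}]$. By lemma \ref{newlemma},
\begin{equation}\label{ellvalue}
\ell(\chi)=\prod_{\fp\mid p}\tau(\psi_\fp)\prod_{\fq\mid\ff(\chi)}\tau(\chi_\fq)\cdot\frac{L^{(p)}(1/2,\pi\otimes\chi\psi)}{\Omega},
\end{equation}
and, whenever $\ff(\chi)\mid Q$,
\begin{equation}\label{normrel2}
(\chi\psi)(\theta_Q)=\ell(\chi)\prod_{\fq\mid Q,\ \fq\nmid\ff(\chi)}(\chi\psi)(P_\fq),
\end{equation}
with $P_\fq$ as in \eqref{defP}. By corollary \ref{criterion}, $\pi\otimes\chi$ satisfies $(\mathrm R_p)$ whenever $\ell(\chi)\ne0$.

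\smallskip
\emph{Step 2: the valuation of $\ell(1)$.} The algebraic integer $\ell(1)$ is non-zero. Since $\theta_1$ has coefficients in $\Z$, the conjugates of $\ell(1)$ are given by \eqref{ellvalue} with $\psi$ replaced by its conjugates. The product of the Gauss sums has absolute value $\Nm\fc^{1/2}$, and the convexity bound gives $L^{(p)}(1/2,\pi\otimes\psi)\ll_\eta\Nm\fc^{1/2+\eta}$ for every $\eta>0$. So all the conjugates of $\ell(1)$ are $\ll(\log\log X)^{d+\varepsilon/2}$.

The prime $2$ is unramified in $\Q(\mu_{p^m})$. Choose a prime $\lambda\mid2$ of this field at which the order $\mu$ of $\ell(1)$ is smallest. Then $2^{-\mu}\ell(1)$ is a non-zero algebraic integer, so it has a conjugate of absolute value at least one. Hence
\begin{equation}\label{mubound}
2^\mu\ll(\log\log X)^{d+\varepsilon/2}.
\end{equation}
Let $R$ be the localization of $\Z[\mu_{p^m}]$ at $\lambda$.

\smallskip
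\emph{Step 3: the admissible primes.} Put $z=(d+1)\log\log\log X$ and $y=X^{1/z}$. Let $\cP$ be the set of primes $\fq\notin S$ such that
\[
\Nm\fq\le y,\qquad \Nm\fq^{\,p-1}\not\equiv1\pmod{p^m}.
\]
For $\fq\in\cP$ the Frobenius element does not lie in $\Gamma^{p^{m-1}}$. So $\zeta=\psi(\varpi_\fq)$ has order at least $p^2$, and so does its reduction modulo $\lambda$. The roots of $T^2+a_\fq T+1$ in $\bar{\mathbb F}_2$ have order $1$ or $3$. Hence
\begin{equation}\label{unit}
\psi(P_\fq)=a_\fq\zeta-1-\zeta^2\in R^\times\qquad(\fq\in\cP).
\end{equation}

The congruence condition excludes $p-1$ residue classes modulo $p^m$. By the Brun--Titchmarsh inequality, the sum of the reciprocals of the rational primes up to $y$ in these classes is $\ll1+p^{-m}\log\log y\ll1$. Primes of $F$ of degree greater than one contribute $O(1)$ to $\sum\Nm\fq^{-1}$. By Mertens' theorem we obtain
\begin{equation}\label{mertens}
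M:=\prod_{\fq\in\cP}\Bigl(1+\frac1{\Nm\fq}\Bigr)\gg\log y .
\end{equation}

\smallskip
\emph{Step 4: counting.} Call a squarefree ideal \emph{good} if it is the conductor of some $\chi\in\cX_S$ with $\ell(\chi)\ne0$. For $\mathcal Q\subseteq\cP$, let $\cY$ be the group of those $\chi\in\cX_S$ which are unramified outside $\mathcal Q$. By lemma \ref{count}, $\#\cY\ge2^{\#\mathcal Q}/\#B_S$.

For a subgroup $W\subseteq\cY$, consider the homomorphism $\Z[\Cl(H_{Q_W})]\to R[\Delta_W]$ which sends a class $x$ to $\psi(x)$ times its image in $\Delta_W$. By \eqref{normrel2} and \eqref{unit}, the images of $\theta_{Q_W}$ and of the $P_\fq$ satisfy the hypotheses of lemma \ref{key}. It follows that a proportion at least $2^{-\mu}/\#B_S$ of the squarefree ideals supported on $\mathcal Q$ are good.

Now choose $\mathcal Q$ at random, including each $\fq\in\cP$ independently with probability $2/(\Nm\fq+1)$. Then choose $\ff$ uniformly among the squarefree ideals supported on $\mathcal Q$. Each $\fq\in\cP$ divides $\ff$ independently with probability $1/(\Nm\fq+1)$. So a given squarefree ideal $\ff$ supported on $\cP$ occurs with probability $1/(M\cdot\Nm\ff)$. Conditioning on $\mathcal Q$ and using \eqref{mubound} and \eqref{mertens}, we get
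\begin{equation}\label{lower}
\sum_{\substack{\ff\text{ good}\\ \text{supported on }\cP}}\frac1{\Nm\ff}\ \ge\ \frac{M}{2^\mu\,\#B_S}\ \gg\ \frac{\log y}{(\log\log X)^{d+\varepsilon/2}}.
\end{equation}
By Rankin's trick, the terms with $\Nm\ff>X$ contribute at most
\[
X^{-1/\log y}\prod_{\Nm\fq\le y}\bigl(1+\Nm\fq^{-1+1/\log y}\bigr)\ll e^{-z}\log y=\frac{\log y}{(\log\log X)^{d+1}},
\]
which is negligible in \eqref{lower}. Since $\log y=z^{-1}\log X$ and $z\ll(\log\log X)^{\varepsilon/2}$, the result follows.
\end{proof}

Theorems \ref{intro2} and \ref{introodd} are the cases of theorems \ref{main2} and \ref{mainodd} in which $\pi$ is attached to $E$. Indeed, $L(E^\chi,\psi,s)$ and $L(s-1/2,\pi\otimes\chi\psi)$ differ by at most finitely many Euler factors, and these have neither zeros nor poles at $s=1$.

\section{Local theory}\label{seclocal}

This section contains the local facts used above. They are classical, and we record them in the normalizations of this paper.

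\subsection{Archimedean places}\label{arch}

Let $\sigma\mid\infty$ and let $\mathfrak g_\sigma=\mathfrak k_\sigma\oplus\mathfrak s_\sigma$ be the Cartan decomposition of the Lie algebra of $G(F_\sigma)$. If $F_\sigma=\R$, then $\pi_\sigma$ is the discrete series of weight two. If $F_\sigma=\C$, it is the principal series attached to the characters $(z/|z|)^{\pm1}$. In both cases $\mathfrak s_\sigma\otimes\C$ is the minimal $K_\sigma$-type of $\pi_\sigma$, the group $H^0(\mathfrak g_\sigma,K_\sigma;\pi_\sigma)$ vanishes, and
\[
H^1(\mathfrak g_\sigma,K_\sigma;\pi_\sigma)=\Hom_{K_\sigma}(\mathfrak s_\sigma,\pi_\sigma)
\]
is a line. By the K\"unneth formula, $H^r(\mathfrak g_\infty,K_\infty;\pi_\infty)$ is a line as well. Let $\varphi_\sigma\in\pi_\sigma$ be the value of a generator at $\mathrm{diag}(1,0)\in\mathfrak s_\sigma$, and put $\varphi_\infty=\bigotimes_\sigma\varphi_\sigma$. Thus $\varphi_\infty$ is the value of a generator of $H^r$ on a basis of the Lie algebra of $A$.

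\begin{lemma}\label{archlemma}
The vector $\varphi_\infty$ is fixed by $a(F_\infty^1)$, and its zeta integral at $s=1/2$ against the trivial character is non-zero.
\end{lemma}

\begin{proof}
The group $a(F_\infty^1)$ lies in $K_\infty$ and centralizes the diagonal torus, which gives the first claim. The vectors of the minimal $K_\sigma$-type with this invariance form a line. For the standard additive character, the Whittaker function of a generator of this line at $a(y)$ is a non-zero multiple of
\[
|y|e^{-2\pi|y|}\quad(F_\sigma=\R),\qquad |y|^2K_0(4\pi|y|)\quad(F_\sigma=\C),
\]
where $|y|$ is the usual absolute value and $K_0$ is the Bessel function (see \cite[\S\S5--6]{JL}). Both functions are positive and integrable for $d^\times y$.
\end{proof}

\subsection{Translates of the new vector}

From now on $v$ is a finite place. We drop it from $\varpi_v$, $q_v$ and $e_v$, and we put $U^m=1+\varpi^m\cO_v$ for $m\ge1$.

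\begin{lemma}\label{newlemma}
Let $m\ge1$ and $f=n(\varpi^{-m})f_v^0$. Then $a(U^m)$ fixes $f$. Let $\chi$ be a finite order character of $F_v^\times$.
\begin{enumerate}
\item[(i)] If $\chi$ has conductor exponent $m$, then
\[
[\cO_v^\times:U^m]\,Z_v(f,\chi)=\tau(\chi):=\sum_{u\in\cO_v^\times/U^m}\chi(u)e(u\varpi^{-m}),\qquad|\tau(\chi)|=q^{m/2}.
\]
\item[(ii)] If $m=1$ and both $\pi_v$ and $\chi$ are unramified, then
\[
[\cO_v^\times:U^1]\,Z_v(f,\chi)=\bigl(a_v\chi(\varpi)-1-\chi(\varpi)^2\bigr)L(1/2,\pi_v\otimes\chi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f(y)=e(y\varpi^{-m})f_v^0(y)$. This is invariant under $U^m$, because $f_v^0$ is supported on $\cO_v$ and invariant under $\cO_v^\times$.

In case (i), the integral over $\varpi^j\cO_v^\times$ vanishes for $j\ge1$, and the term $j=0$ is the Gauss sum.

In case (ii), write $L=L(1/2,\pi_v\otimes\chi)$. The term $j=0$ contributes $-1/(q-1)$ to $Z_v(f,\chi)$, and the terms $j\ge1$ contribute $L-1$. Hence
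\[
(q-1)Z_v(f,\chi)=(q-1)L-q=L\cdot\bigl(q-1-qL^{-1}\bigr).
\]
The result follows from $qL^{-1}=q-a_v\chi(\varpi)+\chi(\varpi)^2$.
\end{proof}

\subsection{The ordinary vector}

Assume now that $v=\fp$ divides $p$ and that $\pi$ is ordinary at $p$. We write $\alpha=\alpha_\fp$.

\begin{lemma}\label{ordlemma}
\leavevmode
\begin{enumerate}
\item[(i)] The line $\C f^\alpha_\fp$ is the space of vectors of $\pi_\fp$ which are fixed by $n(\cO_\fp)$, on which $a(u)$ acts by $\alpha(u)$ for $u\in\cO_\fp^\times$, and on which $U_\varpi=\sum_{b\in\cO_\fp/\varpi}n(b)a(\varpi)$ acts by $\alpha(\varpi)$.
\item[(ii)] Let $m\ge1$ be such that $\alpha$ is trivial on $U^m$, and put $f_m=\alpha(\varpi)^{-m}n(1)a(\varpi^m)f_\fp^\alpha$. Then $a(U^m)$ fixes $f_m$. For a finite order character $\chi$ of $F_\fp^\times$ trivial on $U^m$, the number
\[
\epsilon_\fp(\chi):=[\cO_\fp^\times:U^m]\,Z_\fp(f_m,\chi)
\]
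does not depend on $m$. It is non-zero if $\alpha\chi$ is ramified.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $f$ is fixed by $n(\cO_\fp)$ if and only if it is supported on $\cO_\fp$. In that case $(U_\varpi f)(y)=q\,1_{\cO_\fp}(y)f(\varpi y)$. The two eigenvalue conditions therefore say that $f=f(1)f_\fp^\alpha$, which proves (i).

For (ii) we compute
\[
f_m(y)=q^{-m}e(y)\,\alpha(y)\,|y|\,1_{\varpi^{-m}\cO_\fp}(y),
\]
which is invariant under $U^m$. Since $[\cO_\fp^\times:U^m]=q^m(1-q^{-1})$ and $dy=(1-q^{-1})|y|\,d^\times y$, we obtain
\[
\epsilon_\fp(\chi)=\int_{\varpi^{-m}\cO_\fp}e(y)\,(\alpha\chi)(y)\,dy .
\]
The character $\alpha\chi$ is trivial on $U^m$, so the integral over $\varpi^{-j}\cO_\fp^\times$ vanishes for $j>m$. This gives the independence of $m$. If $\alpha\chi$ has conductor exponent $c\ge1$, only $\varpi^{-c}\cO_\fp^\times$ contributes, and $\epsilon_\fp(\chi)=(\alpha\chi)(\varpi)^{-c}\,\tau(\alpha\chi)\ne0$.
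\end{proof}

\end{document}
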